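\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\dot{W}}
\newcommand{\R}{\dot{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Primitive ideals and submodules of Verma modules]{Primitive ideals of double affine Hecke algebras and irreducible submodules of Verma modules}
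\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the primitive ideals of the double affine Hecke algebra $H$ of any root system, for $q$ not a root of unity and arbitrary Hecke parameters, and prove that every irreducible module $L$ in category $\cO$ is a submodule of a Verma module for $H/\Ann L$. We deduce a simplicity criterion for equal parameters, and find all two-sided ideals in type $GL_n$. The results also hold for degenerate double affine Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

A double affine Hecke algebra $H$ contains the algebra $A$ of functions on a torus $T$ (on a vector space, in the degenerate case). Inducing a character $\tau\in T$ of $A$ gives the \emph{Verma module} $M_\tau$, and every irreducible module in category $\cO$ is a quotient of one of these. For equal parameters the irreducible modules were classified by Vasserot \cite{V}; for the degenerate algebra of type $A$, see also Suzuki \cite{S}.

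For affine Hecke algebras of type $A$ with generic parameter, Guizzi, Nazarov and Papi \cite{GNP} realise every irreducible module as a \emph{submodule} of a Verma module. Balagovi\'c \cite{B} discovered that the double affine analogue is false. For the degenerate algebra of type $A$ she determined which irreducible modules with diagonalisable $A$ embed into Verma modules, observed that the others are too small to do so, and conjectured a similar result without diagonalisability. She also pointed out two obstacles to a general theory: the affine Weyl group has no longest element, and no duality was available to explain the embeddings.

We show that the only obstruction to such an embedding is the annihilator of the module, and that it disappears when $H$ is replaced by the corresponding primitive quotient. This requires knowing the primitive ideals of $H$. For rational Cherednik algebras they are well understood. Ginzburg \cite{G} proved an analogue of Duflo's theorem, and Losev \cite{Lo} classified them in terms of finite dimensional modules attached to parabolic subgroups and found all ideals in type $A$. Both rely on the Poisson geometry of a filtered quantization, which is not available for the double affine Hecke algebra at a fixed $q$ of infinite order. For the latter, primeness is proved in \cite{FHJS}, and finite dimensional modules are studied in \cite{C,OS,VV}, but we know of no description of the primitive ideals in rank greater than one.

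Throughout, $q$ is not a root of unity. To each intersection $U$ of root hyperplanes we attach a double affine Hecke algebra $H_U^\circ$ of the corresponding Levi subsystem. A \emph{cuspidal pair} $(U,\sigma)$ consists of such a $U$ and a finite dimensional irreducible $H_U^\circ$ module $\sigma$. Pairs are considered up to conjugation and central twists (Definition \ref{cusp}). Our main result is the following.

\begin{theorem}\label{main}
Let $H$ be a double affine Hecke algebra, degenerate or not, with any root system (including $C^\vee C_n$) and any Hecke parameters.
\begin{enumerate}
\item There is a bijection $(U,\sigma)\mapsto P(U,\sigma)$ from the finite set of classes of cuspidal pairs to the set of prime ideals of $H$. Each $P(U,\sigma)$ is the annihilator of an irreducible module in category $\cO$, and the zero set of $P(U,\sigma)\cap A$ has dimension $\dim U$.
\item For every irreducible module $L$ in category $\cO$, with annihilator $P$, there exist $\tau\in T$ and an embedding
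$$L\hookrightarrow M_\tau/PM_\tau=(H/P)\otimes_A\CC_\tau .$$
The module $L$ embeds into a Verma module for $H$ if and only if $P=0$.
\end{enumerate}
\end{theorem}

Like Losev's theorem, part (1) takes the finite dimensional modules as its input. For equal parameters it leads to explicit answers.

\begin{theorem}\label{equal}
Assume that the affine root system is untwisted and that all Hecke parameters are equal to $t$. Let $m\le\infty$ be the order of $t$ in $\CC^\times/q^\ZZ$.
\begin{enumerate}
\item $H$ fails to be simple if and only if $t$ is not a root of unity, $1<m<\infty$, and $m$ divides a degree of the Weyl group.
\item If $H$ is of type $GL_n$ and is not simple, then its proper two-sided ideals form a chain
$$0=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_{\lfloor n/m\rfloor}.$$
They are primitive and idempotent, and the zero set of $P_j\cap A$ has dimension $n-j(m-1)$.
\end{enumerate}
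The same holds for the degenerate algebra with parameter $k$, if $m$ is the order of $k$ in $\CC/\ZZ$ and ``$t$ is not a root of unity'' is read as ``$k\ne0$''.
\end{theorem}

Let us compare Theorem \ref{main}(2) with \cite{B}. No diagonalisability is assumed, and the small modules are embedded together with the large ones. The role of the longest element is played by a translation, which crosses all of the finitely many relevant hyperplanes where an intertwiner degenerates. The embedding is then produced by a duality. Unlike \cite{B,GNP}, we do not give a product formula for a generator of its image.

The proofs go as follows. As in the work of Musson and Van den Bergh \cite{MV} on torus invariants, we study an ideal through the Zariski closure of a set of weights. Its components are cosets of subtori, and at a general point of such a coset $H$ reduces to a Levi algebra, in the manner of Lusztig \cite{Lu}. This gives part (1). For part (2) we show that induction from one end of the coset coincides with coinduction from the opposite end. This statement and the theorem itself are modelled on Bernstein's second adjointness and on the subrepresentation theorems of Jacquet and Casselman. Our description of weight modules follows \cite{DFO,W,Li}. The closest earlier result to our duality is Liu's study \cite{Li} of projective modules attached to generic chambers, which concerns the degenerate algebra and $P=0$.

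Section 2 collects the definitions and the tools. Prime ideals are classified in Section 3, and the embeddings are constructed in Section 4. Section 5 treats equal parameters.

\section{Preliminaries}

\subsection{Root systems and affine Weyl groups}
Let $V$ be a Euclidean space of dimension $n$, and $R\subset V^*$ a reduced crystallographic root system with Weyl group $W$. It need not be irreducible or span $V^*$. Let $X\subset V^*$ and $\Lambda\subset V$ be $W$-stable lattices of rank $n$ which pair rationally, with $R\subset X$ and $X$ integral on coroots. Fix positive rational numbers $r_\alpha$, constant on $W$-orbits, and let $\R$ be the set of affine functions $a=\alpha+j$, for $\alpha\in R$ and $j\in r_\alpha\ZZ$. We call $\alpha$ the gradient of $a$. The untwisted case is $r_\alpha=1$.

We assume that $\W=W\ltimes\Lambda$ preserves $\R$ and contains the reflections $s_a$. Write $x^\mu\in\W$ for the translation by $\mu$. Fix an alcove $C$ with $0$ in its closure. It determines positive roots, simple roots $a_i$, simple reflections $s_i$, the length $\ell$ and the Bruhat order. Let $\Omega\subset \W$ be the stabiliser of $C$, and put $C_y=y^{-1}C$ for $y\in\W$.

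Fix a homomorphism $j\mapsto q^j$ from $\mathbb Q$ to $\CC^\times$, with $q$ not a root of unity. Let $T=\Hom(X,\CC^\times)$ and $A=\CC[T]=\bigoplus_{\beta\in X}\CC Y^\beta$, and put $Y^{\beta+j}=q^jY^\beta$. The group $\W$ acts on $T$, with $x^\mu\lambda=q^\mu\lambda$. In the \emph{degenerate} case we take $T=V\otimes\CC$ and $A=\CC[T]$, but keep the multiplicative notation, so that $q^\mu\lambda$ means $\lambda+\mu$. In both cases the stabiliser $W_\lambda\subset\W$ of $\lambda\in T$ embeds into $W$. Write $K$ for the fraction field of $A$, and $(A_\lambda,\m_\lambda)$ for the local ring at $\lambda$.

Choose a homomorphism $\mathrm{re}:\CC^\times\to\mathbb R$ with $\mathrm{re}(q^j)=j$; in the degenerate case, choose an additive map $\CC\to\mathbb R$ fixing $\mathbb Q$. It induces a $\W$-equivariant homomorphism $T\to V$, $\lambda\mapsto\bar\lambda$.

A \emph{flat} is an intersection $U\subseteq V$ of kernels of roots; we allow $U=V$. Let $R_U$ be the set of roots vanishing on $U$, $W_U$ its Weyl group, and $\R_U$ the set of affine roots with gradient in $R_U$. Let $\Lambda_U=\Lambda\cap U$, and let $T_U\subseteq T$ be the subtorus (or subspace) corresponding to $U$. We shall often use the following fact:
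\begin{equation}\label{dense}
\{q^\mu\mid \mu\in\Lambda_U\cap\Gamma\}\text{ is Zariski dense in }T_U\text{ for every nonempty open convex cone }\Gamma\subseteq U.
\end{equation}
Indeed, the closure of this semigroup is a subgroup, and a character trivial on it vanishes on $U$.

\subsection{Double affine Hecke algebras}
For $a\in\R$ put
$$\delta_a=1-Y^a,\qquad p_a=1-t_aY^a,\qquad c_a=p_a/\delta_a .$$
If the gradient of $a$ lies in $2X$, we also allow $p_a=(1-t_aY^{a/2})(1+t'_aY^{a/2})$, which covers type $C^\vee C_n$. In the degenerate case put $\delta_a=a$ and $p_a=a+k_a$. The parameters $t_a,t_a'\in\CC^\times$ and $k_a\in\CC$ are subject only to the condition $w(p_a)=p_{wa}$ for $w\in\W$.

\begin{definition}
The double affine Hecke algebra $H$ is the subalgebra of $K\rtimes\W$ generated by $A$, $\Omega$ and the elements $D_i=c_{a_i}(s_i-1)$.
\end{definition}

Up to additive constants, the $D_i$ are the Demazure--Lusztig operators, so this is the usual algebra in its basic representation \cite{C,M}. The algebra of \cite{B} is the degenerate algebra of $GL_n$ with $k=1/\kappa$.

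The \emph{support} of $\xi=\sum f_ww\in K\rtimes\W$ is the set of $w$ with $f_w\neq0$. For $S\subseteq\W$ put $\xi|_S=\sum_{w\in S}f_ww$. Choose a reduced expression $w=\omega s_{i_1}\cdots s_{i_l}$ for each $w$, and let $D_w=\omega D_{i_1}\cdots D_{i_l}$. The PBW theorem \cite{C,Lu,M} says that the $D_w$ form a basis of $H$ as a left and as a right $A$ module. Now $D_w$ equals $c_ww$ plus terms lower in the Bruhat order, where $c_w=\prod_{a>0,\,w^{-1}a<0}c_a$. Therefore
\begin{equation}\label{lead}
\text{if $w$ is maximal in the support of $h\in H$, then its coefficient lies in }Ac_w .
\end{equation}
Note also that $p_{a_i}s_i=\delta_{a_i}D_i+p_{a_i}$ lies in $H$. Unless stated otherwise, ideals are two-sided.

\begin{lemma}\label{noeth}
The algebra $H$ is right noetherian, and $I\cap A\ne0$ for every nonzero ideal $I$.
\end{lemma}
\begin{proof}
Filter $H$ by length. In $\operatorname{gr}H$ we have $D_wf=w(f)D_w$, and $D_wD_{w'}$ is $D_{ww'}$ if the lengths add and $0$ otherwise. The elements $D_{x^\mu}$ commute there. By Gordan's lemma for the Weyl chambers, the subalgebra $\bigoplus_\mu AD_{x^\mu}$ is a quotient of an iterated skew polynomial ring over $A$, so it is noetherian.

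For $u\in W$ we have $\ell(ux^\mu)=\sum_{\alpha>0}|\alpha(\mu)/r_\alpha+\epsilon_{\alpha,u}|$ for some integers $\epsilon_{\alpha,u}$. Fixing the signs of the summands covers $V$ by finitely many rational polyhedra. For $\mu$ in one of them and $\mu'$ in its recession cone, the lengths of $ux^\mu$ and $x^{\mu'}$ add. The lattice points of a rational polyhedron are finitely generated over those of its recession cone. So $\operatorname{gr}H$ is a finitely generated right module over the above subalgebra, and $H$ is right noetherian.

Applying operators $h\mapsto hf-w(f)h$, $f\in A$, to a nonzero element of $I$, we obtain one supported on a single element $v$. It remains to multiply it by a nonzero element of $H\cap Kv^{-1}$.
\end{proof}

\subsection{Weight modules and Verma modules}
A \emph{weight module} is an $H$ module $M$ which is the sum of its generalised eigenspaces $M[\lambda]$ for $A$. Category $\cO$ consists of the finitely generated weight modules, and the Verma module is $M_\lambda=H\otimes_A\CC_\lambda$.

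For an $A$-subbimodule $I\subseteq H$ and $\nu,\lambda\in T$, let $I(\nu,\lambda)$ be the set of elements of $A_\nu I$ supported on $S(\nu,\lambda)=\{w\mid w\lambda=\nu\}$. The next lemma is a version of \cite{DFO}; see also \cite{W}.

\begin{lemma}\label{local}
\begin{enumerate}
\item $A_\nu I=\bigoplus_\lambda I(\nu,\lambda)$.
\item For ideals $I,J$ we have $(IJ)(\eta,\lambda)=\sum_\nu I(\eta,\nu)J(\nu,\lambda)$. In particular, the $H(\nu,\lambda)$ are the morphism spaces of a category with objects $T$.
\item Weight modules are the same as representations $\lambda\mapsto M[\lambda]$ of this category on which each $\m_\lambda$ acts locally nilpotently. The component $M[\lambda]\to M[\nu]$ of $h\in H$ is the action of $h|_{S(\nu,\lambda)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $h\in I$, and choose $f\in A$ separating the points $w^{-1}\nu$ for $w$ in the support of $h$. Right multiplication by $f$ multiplies the coefficient of $w$ by $w(f)$. These eigenvalues are distinct modulo $\m_\nu$ when $w^{-1}\nu$ are distinct. By the Chinese remainder theorem, each $h|_{S(\nu,\lambda)}$ is an $A_\nu$-combination of the elements $hf^j$.

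(2) Denominators in $A_\nu$ can be taken $W_\nu$-invariant, and can then be moved to the left past any element supported on $S(\eta,\nu)$. This gives one inclusion. The other follows from
\begin{equation}\label{matrix}
(hh')|_{S(\eta,\lambda)}=\sum_\nu h|_{S(\eta,\nu)}\,h'|_{S(\nu,\lambda)}.
\end{equation}

(3) For $f\in A$, an element $h$ is killed by the product, over its support, of the operators $h\mapsto fh-hw^{-1}(f)$. So $h$ maps $M[\lambda]$ into the sum of the $M[w\lambda]$ with $w$ in its support. Clearing denominators defines the action of $H(\nu,\lambda)$, and (1) gives the formula for the components. Conversely, by \eqref{matrix} this formula turns a representation into an $H$ module.
\end{proof}

In particular, $M_\lambda[\nu]=H(\nu,\lambda)/H(\nu,\lambda)\m_\lambda$, and an ideal $I$ kills $M$ if and only if all $I(\nu,\lambda)$ do.

\subsection{Intertwining operators}
A root $a\in\R$ is \emph{special} at $\lambda$ if $\delta_ap_ap_{-a}$ vanishes at $\lambda$, and \emph{singular} if $\delta_a$ does. In the latter case $s_a\in W_\lambda$. Only finitely many roots are special at $\lambda$, and there is a constant $\varrho$, independent of $\lambda$, such that
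\begin{equation}\label{near}
|a(\bar\lambda)|\le\varrho\quad\text{whenever $a$ is special at $\lambda$.}
\end{equation}
The hyperplanes of the special roots cut $V$ into finitely many \emph{chambers}.

Fix a base point $\lambda$, and label the points of its orbit by elements of $\W$:
$$\cH(z,y)=z^{-1}H(z\lambda,y\lambda)\,y\ \subset\ K\rtimes W_\lambda,\qquad M(y)=M[y\lambda].$$
Each $u\in W_\lambda$ is an isomorphism in $\cH(y,yu)$, and $1\in\cH(z,y)$ if $C_z=C_y$. Suppose $C_y$ and $C_z$ are adjacent across the wall $a=0$, with $a$ positive on $C_z$. The elements $D_i$ and $p_{a_i}s_i$ show that $\cH(z,y)$ contains $p_a$ and
$$\theta_a=\begin{cases}c_a(1-s_a)&\text{if $a$ is singular,}\\ c_a&\text{otherwise.}\end{cases}$$
If $a$ is not special, then $\theta_a$ is a unit of $A_\lambda$. Consequently,
\begin{equation}\label{chamber}
\text{if $C_y$ and $C_z$ lie in the same chamber, then $1\in\cH(z,y)$ is an isomorphism.}
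\end{equation}

Let $\theta(z,y)\in\cH(z,y)$ be the product of the $\theta_a$ along any chosen minimal gallery from $C_y$ to $C_z$. Let $c(z,y)$ be the product of the $c_a$ over the roots positive on $C_z$ and negative on $C_y$. Let $d(z,y)$ be the number of singular hyperplanes separating the two alcoves. For $u\in W_\lambda$ we have $c(zu,yu)=u^{-1}(c(z,y))$ and $d(zu,yu)=d(z,y)$.

\begin{lemma}\label{basis}
\begin{enumerate}
\item $\theta(z,y)-c(z,y)$ is supported on elements $v\in W_\lambda$ with $zvy^{-1}<zy^{-1}$ and $d(zv,y)<d(z,y)$.
\item The elements $u\theta(zu,y)$, $u\in W_\lambda$, form a left and a right $A_\lambda$-basis of $\cH(z,y)$. If $G\subseteq W_\lambda$ is a subgroup and all $\theta(zg,y)$, $g\in G$, are supported on $G$, then the $g\theta(zg,y)$ form a basis of the part of $\cH(z,y)$ supported on $G$.
\item Any $|W_\lambda|$ elements of $\cH(z,y)$ whose matrix of coefficients has determinant $\prod_u u(c(zu,y))$, up to a unit of $A_\lambda$, form a left basis.
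\end{enumerate}
\end{lemma}
\begin{proof}
Expand the product. Choosing the reflection at a nonempty set of singular crossings gives an element $v$ such that $C_{zv}$ is the end of the gallery folded at these crossings. So $zvy^{-1}$ is a proper subword of $zy^{-1}$. Since $W_\lambda$ permutes the singular roots, the folded gallery has fewer singular crossings. This proves (1).

For $w=zuy^{-1}$, the element $zu\theta(zu,y)y^{-1}$ therefore has top term $c_ww$. By \eqref{lead}, we can remove the maximal terms of any element of $H(z\lambda,y\lambda)$ one at a time by subtracting multiples of these elements, which proves (2). The basis in (2) has a triangular matrix of coefficients, with the determinant given in (3), and (3) follows.
\end{proof}

Thus the weight spaces of Verma modules, and of irreducible modules in $\cO$, have dimension at most $|W|$. For finite sets $E,E'\subset\W$ we write $\cH(E',E)=\bigoplus\cH(e',e)$ and $M(E)=\bigoplus M(e)$. The matrix algebra $\cH(E,E)$ is finite over the local central subring $A_\lambda^{W_\lambda}$, so it has finitely many irreducible modules. As for any linear category, they are exactly the nonzero $M(E)$ with $M$ irreducible, and $M(E)$ determines $M$.

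\subsection{Levi algebras and cuspidal pairs}
For a flat $U$, let $H_U\subset K\rtimes\W_U$ be the algebra defined as above from $\R_U$ and $\W_U=W_U\ltimes\Lambda$, with the same $A$ and the same $c_a$. Its fundamental alcove $C_U$ is the one containing $C$, and has stabiliser $\Omega_U\supseteq\Lambda_U$. In general $H_U$ is not a subalgebra of $H$. Let $H_U^\circ$ be the subalgebra of $H_U$ consisting of the elements supported on $W_U\ltimes(\Lambda\cap U^\perp)$.

Translation by an element of $T_U$ commutes with $\W_U$ and fixes $c_a$ for $a\in\R_U$. So $T_U$ acts by automorphisms on $H_U$ and $H_U^\circ$; we call the resulting operation on modules \emph{twisting}. If $w\in\W$ satisfies $wC_U=C_{U'}$, then \emph{conjugation} by $w$ identifies $H_U^\circ\subseteq H_U$ with $H_{U'}^\circ\subseteq H_{U'}$.

\begin{definition}\label{cusp}
A cuspidal pair $(U,\sigma)$ consists of a flat $U$ and a finite dimensional irreducible $H_U^\circ$ module $\sigma$. Two pairs are in the same class if they are related by twisting and conjugation.
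\end{definition}

For example, $H_V^\circ=A$, and the pairs with $U=V$ form a single class.

\begin{lemma}\label{tilde}
\begin{enumerate}
\item The irreducible modules in category $\cO$ for $H_U$ are the modules $\tilde\sigma=H_U\otimes_{H_U^\circ}\sigma$, for $\sigma$ an irreducible weight module of $H^\circ_U$. The module $\sigma$ is finite dimensional if and only if the closure of the set of weights of $\tilde\sigma$ has dimension at most $\dim U$.
\item $\Ann\tilde\sigma$ does not change when $\sigma$ is twisted.
\item If $\sigma$ is finite dimensional, the chambers of $\R_U$ on which $\tilde\sigma$ is nonzero are bounded modulo $U$.
\item There are finitely many classes of cuspidal pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The characters (or linear functions) which vanish on $U^\perp$ generate a central subalgebra $A^U$ of $H_U^\circ$. The algebra $H_U$ is graded by $\Lambda/(\Lambda\cap U^\perp)$, with components $\omega H_U^\circ$ for $\omega\in\Omega_U$, and this group acts freely on the characters of $A^U$. This gives the first claim, with $\tilde\sigma=\bigoplus\omega\sigma$. The weights of $\tilde\sigma$ are stable under $\Lambda_U$, which has finite index in the grading group. A coset of $T_U$ has finitely many points over each character of $A^U$. With \eqref{dense}, this gives the second claim.

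(2) The action of $T_U$ on $H_U$ is algebraic, and $q^\mu$ acts by an inner automorphism for $\mu\in\Lambda_U$. By \eqref{dense}, all ideals are $T_U$-stable.

(3) An unbounded chamber contains infinitely many alcoves. By \eqref{chamber} they would give infinitely many weights of some $\omega\sigma$.

(4) Let $\lambda$ be a weight of $\sigma$, and work in $V/U$. The chamber containing $C_U$ is a polytope. By \eqref{near}, its vertices are within a uniformly bounded distance of $\bar\lambda$. So $\bar\lambda$ is uniformly bounded, and the roots of $\R_U$ special at $\lambda$ belong to a fixed finite set. Their gradients span $(V/U)^*$, so $\lambda$ lies in one of finitely many cosets of $T_U$. By twisting we move $\lambda$ to a fixed point of its coset, and there are only finitely many irreducible modules with a given weight.
\end{proof}

\subsection{Results on rational Cherednik algebras}
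The following known facts are used only in Section \ref{secequal}.

\begin{theorem}\label{rational}
Let $H'$ be the degenerate untwisted algebra of a nonempty root system spanning $V'^*$, with $\Lambda'$ the coroot lattice and all parameters equal to $\pm1/m$. Let $F$ be a finite dimensional $H'$ module.
\begin{enumerate}
\item \cite{C,E,VV} For a character $\psi$ of the subalgebra $\CC[\Lambda']$ of $H'$, let $W_\psi$ be generated by the $s_\alpha$ with $\psi(\alpha^\vee)=1$. The generalised $\psi$-eigenspace of $F$ is a module for the rational Cherednik algebra of $(W_\psi,V'\otimes\CC)$ with parameter $\pm1/m$. For $\psi=1$ it is also an $H'$ module, with the same submodules.
\item \cite{GGOR,GU} If this eigenspace is nonzero, then $W_\psi$ has full rank, and its Hecke algebra at a primitive $m$-th root of unity is not semisimple. Equivalently to the last condition, $m>1$ and $m$ divides a degree of $W_\psi$.
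\item \cite{BEG} If moreover $W_\psi=S_l$, then $m=l$, and the only finite dimensional irreducible module of this rational Cherednik algebra is one dimensional.
\end{enumerate}
\end{theorem}

\section{The classification of prime ideals}

This section proves the first half of Theorem \ref{main}. The ideals $P(U,\sigma)$ are defined in Section \ref{secred}.

\begin{proposition}\label{primes}
The map $(U,\sigma)\mapsto P(U,\sigma)$ is a bijection from classes of cuspidal pairs to prime ideals of $H$.
\end{proposition}

\subsection{The variety of an ideal}
Let $Z(I)\subseteq T$ be the zero set of $I\cap A$. If $M$ has weight spaces of dimension at most $N$ and $f\in A$ vanishes on its weights, then $f^NM=0$. For such $M$, therefore,
\begin{equation}\label{closure}
Z(\Ann M)\text{ is the Zariski closure of the set of weights of }M.
\end{equation}

Let $Z\subseteq T$ be closed and irreducible. A root is \emph{special along $Z$} if it is special at all points of $Z$. Call $\lambda\in Z$ \emph{very general} if every root special at $\lambda$ is special along $Z$, every $w\in \W$ with $w\lambda\in Z$ preserves $Z$, and $W_\lambda$ fixes $Z$ pointwise. These conditions exclude countably many proper closed subsets, so very general points are dense.

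\begin{lemma}\label{coset}
A point lies in $Z(I)$ if and only if it is a weight of an irreducible module in $\cO$ killed by $I$. Every irreducible component of $Z(I)$ is a coset of $T_U$ for some flat $U$.
\end{lemma}
\begin{proof}
If $\lambda\in Z(I)$, then $1\notin I(\lambda,\lambda)$. By Nakayama's lemma,
$$(M_\lambda/IM_\lambda)[\lambda]=H(\lambda,\lambda)/\bigl(I(\lambda,\lambda)+H(\lambda,\lambda)\m_\lambda\bigr)\neq0,$$
and any irreducible quotient of $M_\lambda/IM_\lambda$ has the weight $\lambda$. The converse is clear.

Let $Z$ be a component, and $U$ the common kernel of the gradients of the roots special along $Z$. The corresponding characters are constant on $Z$, so $Z$ lies in a coset of $T_U$. Let $\lambda\in Z$ be very general and on no other component. For $\mu\in\Lambda_U$, the alcoves $C$ and $C-\mu$ lie in the same chamber, so $q^\mu\lambda\in Z(I)$ by \eqref{chamber} and the first claim. By \eqref{dense}, $\lambda T_U\subseteq Z$.
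\end{proof}

\subsection{Reduction to a Levi algebra}\label{secred}
Call $\lambda$ \emph{$U$-generic} if all roots special at $\lambda$ lie in $\R_U$, and $W_\lambda\subseteq\W_U$. Very general points of a coset of $T_U$ are $U$-generic, because $W_U$ is the pointwise stabiliser of $U$ in $W$.

Let $\W^U=\{w\in\W\mid C_w\subseteq C_U\}$. Then $\W=\W^U\W_U$. Since the closure of $C_U$ is compact modulo $\Lambda_U$, the set $\W^U$ is a finite union of cosets $w\Lambda_U$. By \eqref{chamber},
\begin{equation}\label{iso}
w\in H(w\nu,\nu)\text{ is an isomorphism, for $w\in\W^U$ and $U$-generic $\nu$.}
\end{equation}
For an ideal $I$ of $H$, let $I_U$ be the ideal of $H_U$ generated by $I\cap H_U$.

\begin{lemma}\label{reduction}
Let $\lambda$ be $U$-generic. For $\nu,\nu'\in\W_U\lambda$ we have $H(\nu',\nu)=H_U(\nu',\nu)$ and $I(\nu',\nu)=I_U(\nu',\nu)$. The functor
$$\Res_\lambda M=\bigoplus_{\nu\in\W_U\lambda}M[\nu]$$
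is an equivalence from $H$ modules with weights in $\W\lambda$ to $H_U$ modules with weights in $\W_U\lambda$. The ideal $I$ kills $M$ if and only if $I_U$ kills $\Res_\lambda M$.
\end{lemma}
\begin{proof}
Let $y,z\in\W_U$. The element $\theta(z,y)$ is a product of the $\theta_a$ along a gallery of alcoves of $\R_U$, with units of $A_\lambda$ inserted. So it is a morphism for $H_U$. The functions $c(z,y)$ for the two algebras agree up to units. By Lemma \ref{basis}(3), our basis of $\cH(z,y)$ is also a basis of the corresponding space for $H_U$. This is the first equality.

Every element of $I(\nu',\nu)$ can now be moved into $I\cap H_U$ by clearing a denominator, which gives $I(\nu',\nu)\subseteq I_U(\nu',\nu)$. The opposite inclusion follows from Lemma \ref{local} and \eqref{matrix}. The remaining claims follow from \eqref{iso}.
\end{proof}

Let $(U,\sigma)$ be a cuspidal pair. Twist $\sigma$ so that it has a $U$-generic weight $\lambda$, and let $L(\sigma)$ be the irreducible $H$ module with $\Res_\lambda L(\sigma)=\tilde\sigma$. Define
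$$P(U,\sigma)=\Ann L(\sigma).$$
By Lemma \ref{reduction}, for every ideal $I$,
\begin{equation}\label{galois}
I\subseteq P(U,\sigma)\iff I_U\subseteq\Ann\tilde\sigma .
\end{equation}
So $P(U,\sigma)$ is independent of the twist, by Lemma \ref{tilde}(2). If $wC_U=C_{U'}$, then $w\in\W^U$, and \eqref{iso} shows that
\begin{equation}\label{conj}
\text{the $H_{U'}$ module $\Res_{w\lambda}L(\sigma)$ is the conjugate of $\tilde\sigma$ by $w$.}
\end{equation}
Hence $P(U,\sigma)$ depends only on the class of the pair.

The weights of $L(\sigma)$ are the points $w\nu$, for $w\in\W^U$ and $\nu$ a weight of $\tilde\sigma$. By \eqref{dense} and \eqref{closure}, the components of $Z(P(U,\sigma))$ are the finitely many cosets $w(\nu T_U)$. They all have dimension $\dim U$.

\begin{lemma}\label{inj}
If $P(U,\sigma)=P(U',\sigma')$, then the two pairs are in the same class.
\end{lemma}
\begin{proof}
Call this ideal $P$. Some component $w(\nu T_U)$ of $Z(P)$, with $w\in\W^U$, is a coset of $T_{U'}$. Then $wC_U=C_{U'}$, so after conjugating we may assume $U'=U$.

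The conjugates of $\sigma$ by the stabiliser of $C_U$ in $\W$ are twists of finitely many of them, say $\sigma_1,\dots,\sigma_r$. Let $\mathfrak q\subset H_U^\circ$ be the common annihilator of all twists of the $\sigma_i$. The family of twists $F=\bigoplus\sigma_i\otimes\CC[T_U]$ is a faithful $H_U^\circ/\mathfrak q$ module, finitely generated over the central subalgebra $A^U$. So $H_U^\circ/\mathfrak q$ embeds into a finite sum of copies of $F$. By the Artin--Rees lemma, each of its irreducible modules is a subquotient of $F/\mathfrak n^jF$ for some $j$ and some maximal ideal $\mathfrak n$ of $A^U$, and is thus a twist of some $\sigma_i$. It therefore suffices to prove that $\mathfrak q$ kills a twist of $\sigma'$.

Twist $\sigma'$ so that each of its weights is $U$-generic and lies on only one component of $Z(P)$. Let $\nu,\nu'$ be two of these weights, and $h\in\mathfrak q(\nu',\nu)$. By Lemma \ref{reduction}, after clearing a denominator we may assume $h\in\mathfrak q\cap H$. Let $f$ be the $|W|$-th power of a function which is nonzero at $\nu$ and vanishes on all components of $Z(P)$ except $\nu T_U$.

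We claim that $hf$ kills $L(\sigma)$. Consider a weight $w\eta$, with $w\in\W^U$ and $\eta$ a weight of $\tilde\sigma$. If $w(\eta T_U)\ne\nu T_U$, then $f$ kills this weight space. Otherwise $wC_U=C_U$. By \eqref{conj}, $\Res_{w\eta}L(\sigma)$ is then a sum of twists of the $\sigma_i$ as an $H_U^\circ$ module, so $h$ kills it. This proves the claim. Hence $hf\in P=\Ann L(\sigma')$, and $h$ kills $\sigma'[\nu]$.
\end{proof}

\subsection{The algebra attached to a coset}\label{secB}
To vary the base point in a coset $Z$ of $T_U$, let $G\subset\W_U$ be the pointwise stabiliser of $Z$. Choose a finite set $E\subset\W$, with $1\in E$ and $EG=E$, such that every chamber of the roots special along $Z$ contains some $C_e$, $e\in E$. Let $\bB$ be the algebra of $E\times E$ matrices whose $(e_2,e_1)$ entry lies in
$$(K\rtimes G)\cap e_2^{-1}He_1 .$$
By the PBW theorem, $\bB$ is a finite module over its central subalgebra $A^G$. Ideals $I,P$ of $H$ define ideals $\mathbf I,\bP$ of $\bB$ in the same way. Let $\mathfrak p\subset A^G$ be the ideal of $Z$, so that $A^G/\mathfrak p=\CC[Z]$.

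The localisation of $\bB$ at $\lambda\in Z$ is the part of $\cH(E,E)$ supported on $G$, for the base point $\lambda$. If $W_\lambda=G$, it is all of $\cH(E,E)$.

\begin{proof}[Proof of Proposition \ref{primes}]
The ideals $P(U,\sigma)$ are primitive, hence prime. By Lemma \ref{inj}, only surjectivity remains. Let $P$ be prime, and $Z$ a component of $Z(P)$ of the largest dimension. It is a coset of some $T_U$.

Consider all irreducible modules in $\cO$ which are killed by $P$ and have weights in the orbit of a very general point of $Z$. Such modules exist by Lemma \ref{coset}. By Lemmas \ref{reduction} and \ref{tilde}(1), each is of the form $L(\sigma)$ for a cuspidal pair $(U,\sigma)$. So they have only finitely many annihilators. Let $I\supseteq P$ be their intersection. It suffices to show $I=P$, because the prime ideal $P$ then equals one of them.

The $A^G$ module $\bB/\bP$ is supported on the image of $\bigcup_e e^{-1}Z(P)$, which has $Z$ as a component. After inverting some $g\in A^G\setminus\mathfrak p$, the ideal $\mathfrak p$ therefore acts nilpotently on $\bB/\bP$, and $\bB/(\bP+\mathfrak p\bB)$ is free of some rank $r$ over $\CC[Z][g^{-1}]$. By the definition of $I$, the image of $\mathbf I$ lies in the radical of every very general fibre of this algebra. Its $r$-th power vanishes in a dense set of fibres, so it is zero. Hence $\mathbf I^N\subseteq\bP[g^{-1}]$ for some $N$.

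Take a very general $\lambda\in Z$ with $g(\lambda)\ne0$. By \eqref{chamber}, every point of $\W\lambda$ is isomorphic to one in $E\lambda$, so Lemma \ref{local} gives $A_\lambda I^N\subseteq A_\lambda P$. Since $I^N$ is a finitely generated right ideal, $fI^N\subseteq P$ for some $f\in A$ with $f(\lambda)\neq0$. As $\lambda\in Z(P)$, we have $f\notin P$. Since $P$ is prime, $I\subseteq P$.
\end{proof}

\section{Irreducible modules as submodules of Verma modules for primitive quotients}

This section proves the second half of Theorem \ref{main}.

\begin{proposition}\label{embed}
Let $L$ be an irreducible module in $\cO$, and $P=\Ann L$. Then $L$ embeds into $M_\tau/PM_\tau$ for some $\tau$. If $L$ embeds into a Verma module, then $P=0$.
\end{proposition}

By Proposition \ref{primes}, $P=P(U,\sigma)=\Ann L(\sigma)$. We may assume that $\sigma$ has a weight which is a very general point of its $T_U$-coset $Z$. We keep the notation $G,E,\bB,\mathfrak p$ of Section \ref{secB} for this coset.

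\subsection{The choice of two opposite weights}

\begin{lemma}\label{generic}
There is $g_0\in A^G\setminus\mathfrak p$ such that $(\bB/\bP)[g_0^{-1}]$ is killed by $\mathfrak p$, is free over $\CC[Z][g_0^{-1}]$, and has semisimple fibres.
\end{lemma}
\begin{proof}
If $L(\sigma)(E)\ne0$ for a base point $\nu\in Z$, then $\nu$ is in the orbit of a very general point of $Z$. So $W_\nu=G$, and $L(\sigma)(E)$ is an irreducible $\bB$ module. Let $\bP'\supseteq\bP$ be the common annihilator of these modules. Then $\bB/\bP'$ is semiprime and killed by $\mathfrak p$.

Let $f\in A^G\setminus\mathfrak p$ be the $|W|$-th power of a function vanishing on all components other than $Z$ of all $e^{-1}Z(P)$, $e\in E$. If $\xi$ is the $(e_2,e_1)$ entry of an element of $\bP'$, then $e_2\xi fe_1^{-1}$ kills $L(\sigma)[e_1\nu]$, both for $\nu\in Z$ and for $\nu\notin Z$. So $f\bP'\subseteq\bP$, and we may replace $\bP$ by $\bP'$. The generic fibre of $\bB/\bP'$ is semiprime and finite dimensional, hence semisimple. It remains to apply generic freeness and invert the discriminant of the trace form.
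\end{proof}

For $\lambda\in Z$, call a root \emph{outer} if it is special at $\lambda$ and does not lie in $\R_U$. The other roots special at $\lambda$ are exactly those special along $Z$; call them \emph{inner}. Reflections in singular inner roots lie in $G$. We say that $\lambda$ is \emph{deep} if there is $\zeta\in U$ with the following property: for every outer root $a$, with gradient $\alpha$, we have $\alpha(\zeta)\neq0$, and $a$ has the sign of $\alpha(\zeta)$ on all $C_e$, $e\in E$.

\begin{lemma}\label{deep}
The deep points contain a dense open subset of $Z$.
\end{lemma}
\begin{proof}
Fix $v_0\in V$ such that $\bar\lambda\in v_0+U$ for all $\lambda\in Z$. All but finitely many roots satisfy $|a(v_0)|>\varrho$ and have the sign of $a(v_0)$ on every $C_e$. Remove from $Z$ the proper closed subset where one of the exceptional roots is outer. For the remaining $\lambda$ put $\zeta=v_0-\bar\lambda$. By \eqref{near}, $|a(v_0)-\alpha(\zeta)|\le\varrho$ for outer $a$, so $\alpha(\zeta)$ has the required sign.
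\end{proof}

By \eqref{closure}, the weights of $L$ lying in $Z$ are dense in $Z$. Fix a deep weight $\lambda\in Z$ of $L$ with $g_0(\lambda)\neq0$, and use it as the base point. By \eqref{dense}, we can choose $\mu\in\Lambda_U$, large and close in direction to $\zeta$, such that $g_0(q^\mu\lambda)\ne0$ and
\begin{equation}\label{opposite}
\text{every outer hyperplane separates all the alcoves $C_e$ from all the alcoves $C_e-\mu$.}
\end{equation}
Put $e'=ex^\mu$ and $E'=Ex^\mu$, so that $C_{e'}=C_e-\mu$. Note that $x^\mu$ commutes with $G$. This translation is our substitute for the longest element.

\subsection{A duality}
Let $\cB$ be the part of $\cH(E,E)$ supported on $G$, with matrix entries $\cB(e_2,e_1)$.

\begin{lemma}\label{same}
The part of $\cH(e_2',e_1')$ supported on $G$ is equal to $\cB(e_2,e_1)$.
\end{lemma}
\begin{proof}
A minimal gallery between two alcoves of $E$ crosses no outer hyperplane. Neither does its translate by $-\mu$, and both cross the same inner hyperplanes in the same order. The two products of the $\theta_a$ are thus supported on $G$, and differ only in the units of $A_\lambda$ attached to the walls which are not special. Any unit is a morphism across such a wall, so each product belongs to both spaces. Now apply Lemma \ref{basis}(2).
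\end{proof}

So $\cH(E,y)$ is a left $\cB$ module, and $\cH(y,E')$ is a right $\cB$ module. Let $\gamma$ be the product of the $c_a$ over the outer roots positive on $C$. Since $G\subseteq E$, the group $G$ permutes these roots, and $\gamma$ is $G$-invariant.

\begin{lemma}\label{pairing}
The formula $\pi(\xi)=\gamma^{-1}\xi|_G$ defines a map of $\cB$ bimodules $\pi:\cH(E,E')\to\cB$. For every $y\in\W$, the pairing
$$\cH(E,y)\times\cH(y,E')\to\cB,\qquad(\xi,\eta)\mapsto\pi(\xi\eta)$$
is a perfect pairing of finitely generated projective $\cB$ modules.
\end{lemma}
\begin{proof}
{\bf Step 1.} For $w\in W_\lambda$, let $b(w)$ be the number of singular outer hyperplanes separating $C_{yw}$ from $C$. It depends only on the coset $wG$. Let $u$ run over representatives of $W_\lambda/G$, including $1$. Choose $e_u\in E$ such that no inner hyperplane separates $C_{e_u}$ from $C_{yu}$; the same then holds for $C_{e_u'}$. Put
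$$\xi_u=\theta(e_u,yu)\,u^{-1}\in\cH(e_u,y),\qquad \eta_u=u\,\theta(yu,e'_u)\in\cH(y,e'_u).$$
If $N$ is the total number of singular outer hyperplanes, \eqref{opposite} gives $d(e_u,yu)=b(u)$ and $d(yu,e_u')=N-b(u)$. For any $w\in W_\lambda$ it gives $d(e_u,yw)\ge b(w)$ and $d(yw,e_u')\ge N-b(w)$. So by Lemma \ref{basis}(1),
\begin{equation}\label{tri}
\xi_u\in c(e_u,yu)\,u^{-1}+\sum_{b(w)<b(u)}Kw^{-1},\qquad
\eta_u\in u\,c(yu,e'_u)+\sum_{b(w)>b(u)}Kw .
\end{equation}

{\bf Step 2.} We claim that for $e\in E$,
\begin{equation}\label{free}
\cH(y,e')=\bigoplus_u\eta_u\,\cB(e_u,e),\qquad \cH(e,y)=\bigoplus_u\cB(e,e_u)\,\xi_u,
\end{equation}
and that multiplication by $\eta_u$ or $\xi_u$ is injective on each summand.

Consider the elements $\eta_u\, g\theta(e_u'g,e')$, $g\in G$. By \eqref{tri}, their matrix of coefficients is block triangular with respect to the cosets $uG$. By Lemma \ref{basis}(1), each diagonal block is triangular. The diagonal entry at $ug$ is $ug$ applied to
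$$c(yug,e'_ug)\,c(e'_ug,e').$$
All special roots in the first factor are outer, and all those in the second are inner. No special hyperplane is crossed twice, so the product is $c(yug,e')$ up to a unit. By Lemma \ref{basis}(3), these elements form a basis, which proves the first equality. The same argument applies to the elements $g\theta(eg,e_u)\xi_u$, whose diagonal terms are $g\,c(eg,yu)\,u^{-1}=gu^{-1}c(egu^{-1},y)$ up to units. In particular, both $\cB$ modules are finitely generated and projective.

{\bf Step 3.} Truncation to $G$ commutes with multiplication by $\cB$ on either side. Apply Steps 1 and 2 with $y\in E$, choosing $e_1=y$. Then $b$ vanishes on $G$, so \eqref{tri} gives $\eta_u|_G=0$ for $u\neq1$, and $\eta_1|_G=c(y,yx^\mu)$. The latter is $\gamma$ up to a unit. By \eqref{free}, $\pi$ takes values in $\cB$.

{\bf Step 4.} Let $y$ be arbitrary. If $w^{-1}w'\in G$, then $b(w)=b(w')$. So \eqref{tri} shows that $\pi(\xi_u\eta_v)=0$ unless $u=v$ or $b(u)>b(v)$, and that
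$$\pi(\xi_u\eta_u)=\gamma^{-1}c(e_u,yu)\,c(yu,e'_u).$$
On the way from $C_{e'_u}$ through $C_{yu}$ to $C_{e_u}$, each outer hyperplane is crossed exactly once, towards $C$, and no inner hyperplane is crossed. Hence $\pi(\xi_u\eta_u)$ is a unit of $A_\lambda$. The Gram matrix of the pairing is triangular with invertible diagonal, so it is invertible.
\end{proof}

For a finite dimensional $\cB$ module $F$, define a weight module $\Ind F$ by
$$(\Ind F)(y)=\cH(y,E')\otimes_\cB F .$$
By Lemma \ref{pairing}, the map $\eta\otimes v\mapsto(\xi\mapsto\pi(\xi\eta)v)$ is an isomorphism
\begin{equation}\label{coind}
(\Ind F)(y)\cong\Hom_\cB(\cH(E,y),F),
\end{equation}
natural in $y$. The right hand side is a coinduced representation. So for every weight module $M$,
\begin{equation}\label{adjoint}
\Hom_H(M,\Ind F)\cong\Hom_\cB(M(E),F).
\end{equation}

\begin{example}
Let $U=V$. Then $G=1$, and we can take $E=\{1\}$, so that $\cB=A_\lambda$. If $\lambda$ is deep and every special hyperplane separates $C$ from $C-\mu$, then \eqref{adjoint} reads
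$$\Hom_H(M,M_{q^\mu\lambda})\cong\bigl(M[\lambda]/\m_\lambda M[\lambda]\bigr)^* .$$
The irreducible submodules of $M_{q^\mu\lambda}$ are thus exactly the irreducible modules which have $\lambda$ as a weight.
\end{example}

\subsection{Passing to the primitive quotient}
Let $\cP(z,y)=z^{-1}P(z\lambda,y\lambda)y$. Let $\cJ$ and $\cJ'$ be the parts of $\cP(E,E)$ and $\cP(E',E')$ supported on $G$. By Lemma \ref{same}, both are ideals of $\cB$.

\begin{lemma}\label{ideal}
We have $\cJ=\cJ'$ and $\pi(\cP(E,E'))\subseteq\cJ$.
\end{lemma}
\begin{proof}
By Lemma \ref{generic}, applied at $\lambda$ and at $q^\mu\lambda$, elements of $A^G\setminus\mathfrak p$ act injectively on $\cB/\cJ$ and on $\cB/\cJ'$. A minimal gallery between $C_e$ and $C_{e'}$ crosses only walls of roots $a\notin\R_U$, and for these $p_a$ is not identically zero on $Z$. Multiplying such elements and their $G$-translates, we obtain $f_1\in A^G\setminus\mathfrak p$ whose scalar matrix lies in both $\cH(E,E')$ and $\cH(E',E)$. Then $f_1^2\cJ\subseteq\cJ'$ and $f_1^2\cJ'\subseteq\cJ$, so $\cJ=\cJ'$.

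Choose $f\in A^G$ which separates a very general point of $Z$ from its translates by $W_\lambda\setminus G$. Then $f_2=\prod_{w\in W_\lambda\setminus G}(f-w(f))$ lies in $A^G\setminus\mathfrak p$. Let $\xi\in\cP(E,E')$. Applying the operators $\xi\mapsto\xi f-w(f)\xi$ for all $w\in W_\lambda\setminus G$ shows that $f_2\,\xi|_G\in\cP(E,E')$. Hence $f_1f_2\gamma\,\pi(\xi)\in\cJ$. Since $\gamma$ is a ratio of two elements of $A^G\setminus\mathfrak p$, we get $\pi(\xi)\in\cJ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
The $\cB$ module $L(E)$ is nonzero and killed by $\cJ$. Let $\rho$ be an irreducible quotient of it. By \eqref{adjoint}, $L$ embeds into $\Ind\rho$.

Choose $e\in E$ such that the diagonal idempotent $1_e\in\cB$ does not kill $\rho$, and put
$$\tau=ex^\mu\lambda,\qquad F=\cB1_e/\cB1_e\m_\lambda .$$
Then $\Ind F=M_\tau$. The kernel of $M_\tau\to\Ind(F/\cJ F)$ lies in $PM_\tau$, because $\cJ=\cJ'$. On the other hand, $P$ kills $\Ind(F/\cJ F)$, by \eqref{coind} and Lemma \ref{ideal}. So
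$$M_\tau/PM_\tau=\Ind(F/\cJ F).$$
Now $F/\cJ F$ is a module over the fibre of $\bB/\bP$ at $\lambda$, which is semisimple, and it has $\rho$ as a quotient. Therefore $\Ind\rho$ is a direct summand of $M_\tau/PM_\tau$. This proves the first claim.

For the second, let $\tau$ be arbitrary, and let $v=\sum k_wD_w\otimes1$ be a nonzero vector of $M_\tau$. Take $w$ of maximal length with $k_w\neq0$. Let $\Gamma$ be a Weyl chamber containing a vector from a point of $C$ to a point of $wC$. For $\mu\in\Lambda\cap\Gamma$, no hyperplane separates $C$ from both $wC$ and $C-\mu$, so the lengths of $x^\mu$ and $w$ add. For $f\in A$, the coefficient of $D_{x^\mu w}\otimes 1$ in $fD_{x^\mu}v$ is then $k_wf(q^\mu w\tau)$. By \eqref{dense}, no nonzero $f$ kills $Hv$. By Lemma \ref{noeth}, $Hv$ is faithful.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The case of equal parameters}\label{secequal}

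In this section we prove Theorem \ref{equal}. So $r_\alpha=1$ and $p_a=1-tY^a$. We write the proofs in the nondegenerate case; in the degenerate case they only need to be read additively. By Theorem \ref{main}, $H$ is simple if and only if there is no cuspidal pair with $U\neq V$.

\subsection{The simplicity criterion}
Suppose that $t$ is not a root of unity and $m<\infty$. Then $t^m=q^r$ with $r\ne0$. For $\lambda\in T$, the roots with $Y^\alpha(\lambda)\in t^\ZZ q^\ZZ$ form a subsystem, and the condition $Y^\alpha(\lambda)\in t^{\chi(\alpha)}q^\ZZ$ defines a homomorphism $\chi$ from its root lattice to $\ZZ/m$. The special hyperplanes at $\lambda$ are the following.
\begin{itemize}
\item For each $\alpha$ with $\chi(\alpha)=0$, there is one singular root $a$ with gradient $\alpha$. It satisfies $a(\bar\lambda)=0$.
\item For each $\alpha$ with $\chi(\alpha)=-1$, there is one root $a$ with gradient $\alpha$ and $p_a(\lambda)=0$. We call it a \emph{zero root}. It satisfies $a(\bar\lambda)=-r/m$.
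\end{itemize}
The exponential map identifies the completion of $A_\lambda$ with the ring of formal power series on $V\otimes\CC$, so that $W_\lambda$ acts linearly. Up to a unit, $c_a$ is then $\alpha^{-1}$ for a singular root, $\alpha$ for a zero root, and $1$ otherwise.

\begin{lemma}\label{compare}
Let $(U,\sigma)$ be a cuspidal pair with $U\neq V$, and $\lambda$ a weight of $\sigma$. Then $t$ is not a root of unity, $m<\infty$, and $R'=\{\alpha\in R_U\mid Y^\alpha(\lambda)\in t^\ZZ q^\ZZ\}$ spans $(V/U)^*$. Let $\epsilon$ be the sign of $r$, and choose $\lambda'\in V/U$ with $\alpha(\lambda')\equiv\epsilon\chi(\alpha)/m$ modulo $\ZZ$ for $\alpha\in R'$. Then the algebra $H'$ of Theorem \ref{rational}, for $R'$ and the parameter $\epsilon/m$, has a nonzero finite dimensional module with weights in the orbit of $\lambda'$.
\end{lemma}
\begin{proof}
Work with $H_U$ and in $V/U$. By Lemma \ref{tilde}(3), there is a bounded chamber, so $R'$ spans. If $t$ were a root of unity or $m=\infty$, we could choose $\mathrm{re}$ with $\mathrm{re}(t)=0$. All special hyperplanes would pass through $\bar\lambda$, and no chamber would be bounded.

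The singular roots and the zero roots of $H'$ at $\lambda'$ have the same gradients as those of $H_U$ at $\lambda$. Their values at $\lambda'$ are $0$ and $-\epsilon/m$. So the affine map $v\mapsto\lambda'+(v-\bar\lambda)/|r|$ identifies the two arrangements and their chambers. The stabiliser of $\lambda'$ in the affine Weyl group of $R'$ is generated by singular reflections, so it is identified with a subgroup of $W_\lambda$. After completion, corresponding elements $\theta_a$ agree up to units.

By \eqref{chamber} and Lemma \ref{basis}(2), morphisms for $H'$ between two chambers thus belong to the completed morphism space for $H_U$ between the corresponding chambers. Restricting $\tilde\sigma$ gives a nonzero representation for $H'$. It vanishes outside the bounded chambers, so it is finite dimensional.
\end{proof}

The converse uses products of roots in a coinvariant algebra. Similar Euler classes appear in the study of affine Springer fibres \cite{OY}. Let $R_j$ be the set of roots whose height is $j$ modulo $m$.

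\begin{lemma}\label{euler}
Assume that $m>1$ divides a degree of $W$. For every regular $\zeta\in V$, the product of the roots $\alpha\in R_1$ with $\alpha(\zeta)>0$ is zero in the coinvariant algebra of the Weyl group of $R_0$.
\end{lemma}
\begin{proof}
Grade the semisimple Lie algebra $\mathfrak g$ of $R$ by height modulo $m$, and let $G_0$ be the connected subgroup of the adjoint group with Lie algebra $\mathfrak g_0$. Let $\mathsf e$ be the sum of the simple root vectors. By Kostant \cite{K}, there are elements $\mathsf f_i$ of heights $1-d_i$, where $d_i$ are the degrees, such that $\mathsf e+\bigoplus\CC\mathsf f_i$ maps isomorphically to the adjoint quotient. If $m$ divides $d_i$, then $\mathsf e+\mathsf f_i$ is an element of $\mathfrak g_1$ which is not nilpotent.

The roots negative on $\zeta$ define a Borel subgroup $B_0\subseteq G_0$, and a $B_0$-stable subspace $\mathfrak n_1\subseteq\mathfrak g_1$ consisting of nilpotent elements. So $\mathsf e+\mathsf f_i$ gives a nowhere vanishing section of the bundle $G_0\times^{B_0}(\mathfrak g_1/\mathfrak n_1)$ on $G_0/B_0$. Its top Chern class is therefore zero. Up to sign, this class is the stated product.
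\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}(1)]
Assume that $H$ is not simple. By Lemma \ref{compare} and Theorem \ref{rational}, $t$ is not a root of unity, and $m>1$ divides a degree of a reflection subgroup of $W$. The Poincar\'e polynomial of this subgroup divides that of $W$, so $m$ divides a degree of $W$.

Conversely, assume these conditions. Take a base point $\lambda$ with $Y^\alpha(\lambda)=t^{-1}$ for all simple roots $\alpha$ of $R$. The singular roots have gradients $R_0$, and the zero roots have gradients $R_1$. Let $\mathfrak a\subset A_\lambda$ be the ideal generated by the elements of $\m_\lambda$ invariant under all singular reflections. Then $A_\lambda/\mathfrak a$ is the coinvariant algebra of Lemma \ref{euler}. Let $\varepsilon_y^+$ and $\varepsilon_y^-$ be the products of the $p_a$ over the zero roots which are positive, respectively negative, on $C_y$. Their product $\varepsilon$ is independent of $y$ and $W_\lambda$-invariant.

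Let $\cH(z,y)\subset K\rtimes W_\lambda$ act on $K$. Each of the assignments
$$y\mapsto A_\lambda,\qquad y\mapsto\varepsilon_y^+A_\lambda,\qquad y\mapsto\varepsilon A_\lambda$$
is a subrepresentation, and so is its product with $\mathfrak a$. It suffices to check this on $W_\lambda$ and the $\theta_a$. We have $u(\varepsilon^+_{yu})=\varepsilon_y^+$. When a zero root $a$ becomes positive, $\theta_a$ supplies the new factor $p_a$. When $a$ is a singular wall of $C_y$, the element $\varepsilon_y^+$ is $s_a$-invariant.

Consider the image of the second representation in the first one modulo $\mathfrak a$, and the image of the third in the second one modulo $\mathfrak a$. These are weight modules $M^+$ and $M^-$, with
$$M^\pm(y)\cong\varepsilon_y^\pm\cdot(A_\lambda/\mathfrak a).$$
On an alcove whose closure contains $\bar\lambda$, all zero roots have the sign of $-r$. So one of $\varepsilon^\pm_y$ equals $1$ there, and one of the modules $M^\pm$ is nonzero.

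Suppose that $y\lambda$ is a deep point of $T$, for $U=V$ and $E=\{1\}$. Then there is a regular $\zeta$ such that each zero root at $\lambda$ has the sign of $\alpha(\zeta)$ on $C_y$. By Lemma \ref{euler} for $\pm\zeta$, we get $M^\pm(y)=0$. By Lemma \ref{deep}, the weights of $M^\pm$ are therefore not dense. By \eqref{closure}, their annihilators are nonzero, and $H$ is not simple.
\end{proof}

\subsection{All ideals in type $GL_n$}
Write $H_n$ for the algebra of type $GL_n$, where $X=\Lambda=\ZZ^n$. Assume that $t$ is not a root of unity and $1<m<\infty$. Flats correspond to set partitions of $\{1,\dots,n\}$. The algebra $H_U$ is the tensor product of the algebras $H_l$ over the blocks, where $l$ is the size of the block, and $H_U^\circ$ decomposes accordingly.

\begin{lemma}\label{locglob}
Let $I'\subseteq I$ be ideals of $H$. If for every prime ideal $P$ there is $\lambda\in Z(P)$ with $A_\lambda I'=A_\lambda I$, then $I'=I$.
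\end{lemma}
\begin{proof}
Otherwise the left annihilator of $I/I'$ lies in a maximal ideal $P$. Take $\lambda\in Z(P)$ as in the statement. Since $I$ is a finitely generated right ideal, $fI\subseteq I'$ for some $f\in A$ with $f(\lambda)\ne0$. But then $f\in P$, a contradiction.
\end{proof}

\begin{lemma}\label{block}
For $l\geq2$, the algebra $H_l$ has a cuspidal pair with $R_U=R$ only if $l=m$, and then exactly one class of such pairs. The corresponding ideal $Q$ is the only nonzero proper ideal of $H_m$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{compare} and Theorem \ref{rational} to such a pair. A root system of type $A$ has no proper subsystem of full rank, so $R'=R$, $W_\psi=S_l$ and $\psi=1$. Hence $l=m$, and $H'$ has a one dimensional module with weight in the orbit of $\lambda'$. The coordinates of this weight form an arithmetic progression with step $\pm1/m$. So no root is singular there, and $\chi(\alpha)\neq0$ for all $\alpha$. Modulo $q^\ZZ$, the coordinates of $\lambda$ are thus $s,st,\dots,st^{m-1}$ in some order, for some $s$. All such points are related by $\W$ and twisting.

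For such a point, $W_\lambda=1$ and $\cH(z,y)=A_\lambda c(z,y)$. So there is one irreducible module for each chamber, and it is nonzero only on that chamber. There are $m$ zero roots $b_1,\dots,b_m$. Their sum is the nonzero constant $-r$, and modulo $U$ they bound a simplex, which is the only bounded chamber. By Lemma \ref{tilde}, this proves the first claim.

The points $y\lambda$ with $C_y$ outside the simplex are not in $Z(Q)$, so their identity morphisms belong to the local pieces of $Q$. Modulo the ideal generated by these identities, the endomorphism ring of an object in the simplex is $A_\lambda/(p_{b_1},\dots,p_{b_m})$. This is the local ring of the reduced curve $\lambda T_U$, and the image of $Q$ in it is zero by \eqref{closure}. So on this orbit $Q$ is generated by identity morphisms, and agrees with $Q^2$.

The only prime ideals of $H_m$ are $0$ and $Q$, so Lemma \ref{locglob} gives $Q^2=Q$. By noetherianity, a nonzero proper ideal lies between $Q$ and a power of $Q$, so it equals $Q$.
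\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}(2)]
Choose flats $V=U_0\supset U_1\supset\dots\supset U_{\lfloor n/m\rfloor}$, where $U_j$ has $j$ blocks of size $m$ and all other blocks of size $1$. By Lemma \ref{block} and Theorem \ref{main}, the prime ideals of $H_n$ are $P_j=P(U_j,\sigma_j)$, one for each $j$, and $\dim Z(P_j)=n-j(m-1)$.

Let $U=U_j$, so that $H_U=H_m^{\otimes j}\otimes H_1^{\otimes(n-jm)}$. The bimodules $Q$, $H_m/Q$ and $H_1$ are irreducible and of countable dimension, so their tensor products are irreducible. Hence the bimodule $H_U$ has a composition series with factors $B_S$, $S\subseteq\{1,\dots,j\}$, where $B_S$ has $H_m/Q$ in the positions of $S$ and $Q$ in the other positions. The left annihilator $Q_S$ of $B_S$ is generated by the copies of $Q$ in the positions of $S$. In particular, the factors are pairwise non-isomorphic.

This has two consequences. First, a proper ideal $J$ of $H_U$ kills a factor of $H_U/J$, so it lies in $Q_{\{1,\dots,j\}}=\Ann\tilde\sigma_j$. Second, $J^2=J$. Indeed, if $B_S$ were a factor of $J/J^2$, then $J\subseteq Q_S$, and $B_S$ would occur both in $Q_S$ and in $H_U/Q_S$.

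For $i<j$, the weights of $\tilde\sigma_i$, taken $U_i$-generic, are also $U_j$-generic. So the ideal $(P_i)_{U_j}$ is proper by Lemma \ref{reduction}, and \eqref{galois} gives $P_i\subseteq P_j$. For any ideal $I$ of $H_n$, Lemma \ref{reduction} and \eqref{iso} show that $A_\lambda I^2=A_\lambda I$ at every $U_j$-generic point $\lambda$, for every $j$. By Lemma \ref{locglob}, $I^2=I$. Finally, a proper ideal contains a power of the smallest $P_j$ which contains it, so it is equal to that $P_j$.
\end{proof}

\begin{example}
Consider the degenerate algebra of \cite{B}, with an integer $\kappa\ge2$, so that $m=\kappa$. The modules shown there not to embed into Verma modules are the $L_D$ for which the diagram $D$ consists of $j$ infinite columns, with $n=j\kappa$. Their weights are the contents of the entries $1,\dots,n$ of standard periodic tableaux on $D$. In each column these entries occupy $\kappa$ consecutive boxes, so the weights lie in finitely many affine subspaces of dimension $j$. By \eqref{closure} and Theorem \ref{equal}(2), $\Ann L_D$ is the maximal ideal $P_j$. By Theorem \ref{main}(2), $L_D$ is a submodule of a Verma module for the simple algebra $H_n/P_j$.
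\end{example}

\end{document}
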